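\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Small mutation asymptotics of populations in time-periodic environments with general fitness landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the periodic solution of a parabolic Lotka--Volterra equation with a time-periodic growth rate and a small mutation rate $\e^2$. Figueroa Iglesias and Mirrahimi found its limit when the averaged growth rate has a single maximum, and derived its correctors formally. We first describe the limits with no assumption on the structure of the set of maxima. Next, for smooth growth rates, we reduce the problem to an explicit stationary Schr\"odinger operator. Its ground state energy gives the mean population size with an error $O(\e^4)$, which is optimal. Its ground state gives the phenotypic distribution as soon as the spectral gap is much larger than $\e^4|\log\e|$, which is optimal up to the logarithm. When the maxima are nondegenerate, we obtain a selection rule among them and prove the formal expansions, to every order and in every dimension. We then show on examples that the fluctuations can decide which trait is selected, and that the limit may fail to exist when two maxima are tied to all orders.
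\end{abstract}

\section{Introduction}

\subsection{Model and motivations}

This article is concerned with the positive periodic solution of
\begin{equation}\label{model}
\left\{\begin{array}{l}
\partial_t n_\e-\e^2\Delta n_\e=n_\e\,[a(t,x)-\rho_\e(t)],\qquad (t,x)\in\R\times\R^d,\\[2pt]
\rho_\e(t)=\displaystyle\int_{\R^d}n_\e(t,x)\,dx,\qquad n_\e(t+T,x)=n_\e(t,x).
\end{array}\right.
\end{equation}
The unknown is the density of a population structured by a trait $x$. The growth rate $a$ is $T$-periodic in time, the Laplacian stands for mutations, and the total size $\rho_\e$ measures competition. Throughout, a bar denotes the average over one period.

Figueroa Iglesias and Mirrahimi \cite{FM18} showed that $n_\e$ describes the long time behavior of the Cauchy problem. They then studied the limit $\e\to0$ by the Hamilton--Jacobi approach of \cite{DJMP,PB}, setting
\[
n_\e=(2\pi\e)^{-d/2}\exp(u_\e/\e).
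\]
Their main result \cite[Theorem 4]{FM18} assumes that $\ov a$ has a unique maximum point $x_m$. It states that $n_\e$ concentrates at $x_m$ and that $u_\e$ converges to the solution $u$ of an eikonal equation. Their biological conclusions rest on an expansion $u_\e=u+\e v+\e^2w+\cdots$, which is formal. Two questions thus remain. What is selected when $\ov a$ has many maxima? Is the expansion valid?

The closest later result is in \cite{FM21}. For $d=1$ and a unique maximum, it gives $\ov\rho_\e=\ov a(x_m)-\e\sqrt{-\ov a''(x_m)/2}+o(\e)$, and it allows a shifting environment, which we do not consider. In a constant environment, Lorenzi and Pouchol \cite{LP} treat finitely many nondegenerate peaks and give a selection criterion in terms of the Hessians; see \cite{AIPS} for the analogous selection of viscosity solutions. Guinet, Mirrahimi and Roquejoffre \cite{GMR} justify a first order expansion for the evolution problem with a concave growth rate. For the principal eigenvalue of non-autonomous operators with small diffusion, we refer to \cite{LL,LLW} for the leading order and to \cite{BMN} for a harmonic approximation.

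When $a$ does not depend on time, $n_\e$ is a multiple of the ground state of a Schr\"odinger operator, and complete expansions at nondegenerate wells are classical \cite{HS,S83,DS}. The periodic problem is not self-adjoint. We show that it nevertheless reduces to a self-adjoint one, with a precision that does not depend on the geometry of the maxima.

\subsection{Assumptions}

We always assume that
\begin{equation}\tag{H1}
a \text{ is $T$-periodic in $t$, and }\ \partial_x^\alpha a \text{ is continuous and bounded on $\R\times\R^d$ for }|\alpha|\le2,
\end{equation}
\begin{equation}\tag{H2}
a_*:=\sup\ov a>0,\qquad \limsup_{|x|\to\infty}\ov a(x)<a_* .
\end{equation}
The second condition in (H2) is an averaged, and weaker, form of the confinement hypothesis of \cite{FM18}. We put
\[
V=a_*-\ov a\ge0,\qquad M=\{V=0\},
\]
and fix $\delta,R_0>0$ such that $V\ge2\delta$ for $|x|\ge R_0$. The set $M$ is compact and otherwise arbitrary. For the finer results we assume that
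\begin{equation}\tag{H3}
\partial_x^\alpha a\text{ is continuous and bounded for every }\alpha,
\end{equation}
and, where stated, that
\begin{equation}\tag{H4}
M=\{x_1,\dots,x_r\},\qquad D^2V(x_i)\text{ is positive definite for each }i.
\end{equation}
The parameter $\e$ is always small. The constants $C,c>0$, and those implied by $O(\cdot)$, do not depend on $\e$, $t$ or $x$.

\subsection{Main results}

The fluctuations enter through the periodic function $A$ and the function $\Gamma$ defined by
\[
\partial_tA=a-\ov a,\qquad \ov A=0,\qquad \Gamma(x)=\ov{|\nabla A(\cdot,x)|^2}.
\]
To a finite nonzero measure $\mu\ge0$, or to a density, we associate
\[
\cN[\mu](t,dx)=\frac{e^{A(t,x)}\mu(dx)}{\int_0^\infty e^{-a_*s}\int e^{A(t-s,y)}\mu(dy)\,ds}.
\]
For $x_m\in M$ we have $\cN[\delta_{x_m}]=\varrho(t)\delta_{x_m}$, where $\varrho$ is the positive periodic solution of $\varrho'=\varrho\,(a(t,x_m)-\varrho)$. We write $d_V(x,y)$ for the Agmon distance, that is the infimum of $\int\sqrt{V(\xi)}\,|\xi'|$ over paths $\xi$ from $x$ to $y$. Finally,
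\[
G(x)=\big(\tfrac12D^2V(x)\big)^{1/2}\ \ (x\in M),\qquad h_*=\min_M\Tr G,\qquad M_*=\{x\in M:\Tr G(x)=h_*\}.
\]
The existence and uniqueness of $n_\e$ are proved in Lemma \ref{exist}. Our first result removes the uniqueness of the maximum from the main theorem of \cite{FM18}.

\begin{theorem}[general landscapes]\label{T1}
Assume (H1) and (H2).
\begin{itemize}
\item[(i)] There are probability densities $\psi_\e(x)$ such that, uniformly in $\R\times\R^d$,
\[
n_\e=(1+O(\e))\,\cN[\psi_\e].
\]
Moreover $\ov\rho_\e=a_*-\e h_*+o(\e)$.
\item[(ii)] Every sequence $\e\to0$ has a subsequence along which $n_\e(t)\rightharpoonup\cN[\mu](t)$ narrowly, uniformly in $t$, where $\mu$ is a probability measure supported in $M_*$. Along it, $u_\e$ converges locally uniformly to a viscosity solution $u(x)$ of $-|\nabla u|^2=\ov a-a_*$, with $\max u=0$, $u=0$ on the support of $\mu$, and
\begin{equation}\label{rep}
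u(x)=\max_{y\in M}\big(u(y)-d_V(x,y)\big).
\end{equation}
\end{itemize}
In particular, if $M_*=\{x_m\}$, the whole family $n_\e$ converges to $\varrho(t)\delta_{x_m}$.
\end{theorem}

To go further we introduce the self-adjoint operator
\[
H_\e=-\e^2\Delta-\ov a(x)-\e^2\Gamma(x)\qquad\text{on }L^2(\R^d).
\]
Let $E_\e$ be its lowest eigenvalue, $\varphi_\e>0$ its ground state, and $\gamma_\e>0$ the distance from $E_\e$ to the rest of the spectrum. For an open set $O$, let $E_\e(O)$ be the bottom of the spectrum of $H_\e$ in $O$ with Dirichlet conditions. Here is our main result.

\begin{theorem}[reduction to a stationary problem]\label{T2}
Assume (H1)--(H3).
\begin{itemize}
\item[(i)] We have $|\ov\rho_\e+E_\e|\le C\e^4$.
\item[(ii)] We have
\begin{equation}\label{L1}
\sup_t\big\|n_\e(t)-\cN[\varphi_\e](t)\big\|_{L^1}\le C\Big(\e+\frac{\e^4|\log\e|}{\gamma_\e}\Big).
\end{equation}
If $\gamma_\e\ge\e^3$, then for all $(t,x)$
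\begin{equation}\label{ptw}
\Big|\log\frac{n_\e(t,x)}{\cN[\varphi_\e](t,x)}\Big|\le C\Big(\e+\frac{\e^3}{\gamma_\e}\Big)(1+|x|).
\end{equation}
\item[(iii)] Let $O$ be open with $\partial O\cap M=\emptyset$. There are $C_0,c>0$ such that $\sup_t\int_On_\e\,dx\le e^{-c/\e}$ whenever $E_\e(O)\ge E_\e+C_0\e^4$.
\end{itemize}
\end{theorem}

The maxima may be degenerate or fill an open set. In Section \ref{sharp} we show that the power $\e^4$ in (i) is optimal, and that the left side of \eqref{L1} need not tend to $0$ when $\gamma_\e$ is of order $\e^4$. For a single nondegenerate peak, $\gamma_\e$ is of order $\e$. Then \eqref{ptw} gives a relative error $O(\e)$ on compact sets, even where $u$ is not differentiable.

Under (H4) we can go to all orders. An open set $\Omega\ni x_i$ is called \emph{regular for $x_i$} if $u^i:=-d_V(\cdot,x_i)$ is smooth in $\Omega$, and the solutions of $\dot x=\nabla u^i(x)$ starting in $\Omega$ stay in $\Omega$ and tend to $x_i$. It is known that $u^i$ is smooth near $x_i$, with $|\nabla u^i|^2=V$ and $D^2u^i(x_i)=-G(x_i)$ \cite{HS,DS}. So small balls are regular. If $d=1$ and there is one peak, $\R$ is regular.

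The recursion \eqref{rec} below attaches to each peak $x_i$ some functions $v_k(t,x)$ and some numbers $\lambda_{i,k}$, $k\ge0$. The first ones are
\begin{equation}\label{coef}
\lambda_{i,0}=-a_*,\qquad\lambda_{i,1}=\Tr G(x_i),\qquad\lambda_{i,2}=e_i-\Gamma(x_i),
\end{equation}
where $e_i$ depends only on $\ov a$ near $x_i$. Let $I$ be the set of indices $i$ for which $(\lambda_{i,k})_{k\ge0}$ is minimal in the lexicographic order.

\begin{theorem}[expansions to all orders]\label{T3}
Assume (H1)--(H4), and let $N\ge0$.
\begin{itemize}
\item[(i)] For $i\in I$ we have $\ov\rho_\e=-\sum_{k=0}^N\lambda_{i,k}\e^k+O(\e^{N+1})$. In Theorem \ref{T1}, $\mu$ is supported in $\{x_i:i\in I\}$, and the maximum in \eqref{rep} may be restricted to this set.
\item[(ii)] If $I=\{m\}$, then the whole families converge: $n_\e\rightharpoonup\varrho(t)\delta_{x_m}$ and $u_\e\to u=-d_V(\cdot,x_m)$. Moreover there are periodic functions $c_k(t)$ such that
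\begin{equation}\label{expu}
u_\e(t,x)=u(x)+\sum_{k=0}^N\e^{k+1}\big(v_k(t,x)+c_k(t)\big)+O(\e^{N+2}),
\end{equation}
uniformly for $t\in\R$ and $x$ in compact subsets of any regular set for $x_m$.
\end{itemize}
\end{theorem}

This justifies the formal expansion of \cite{FM18} and the resulting formulas for the moments (Corollary \ref{mom}). The condition that $I$ be a single point cannot be dropped: Proposition \ref{noconv} gives a growth rate satisfying (H1)--(H4) for which $n_\e$ has no limit. We do not know whether this can happen for real analytic $a$, nor whether the logarithm in \eqref{L1} is needed.

\subsection{Some heuristics and the plan of the paper}

The solution of \eqref{model} is, up to a function of time, the solution $p=p_\e$ of
\begin{equation}\label{eig}
\partial_tp-\e^2\Delta p-a(t,x)p=\lambda_\e p,\qquad p>0,\qquad p\ \ T\text{-periodic}.
\end{equation}
The substitution $p=e^Aq$, which is usual for this problem (see e.g. \cite{LLW}), gives
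\begin{equation}\label{eqq}
(\partial_t+H_\e-K-J)q=\lambda_\e q,\qquad K=\e^2(2\nabla A\cdot\nabla+\Delta A),\qquad J=\e^2(|\nabla A|^2-\Gamma).
\end{equation}
Both $K$ and $J$ have mean zero in time, which suggests that $q$ is close to $\varphi_\e$. We remove them by a conjugation, as in the high frequency expansions of Floquet theory \cite{BDP}. Here the period is not small. The gain comes instead from the commutators of operators in $\e\nabla$, each of which carries a factor $\e$. Since $q$ is positive and periodic, Harnack's inequality bounds $(\e\nabla)^\alpha q$ by $Cq$ at every point. Every remainder is then a small potential, whatever the shape of $\ov a$.

Section \ref{S2} contains the uniform estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. We deduce the approximation of the moments in Section \ref{S6}, and we study some examples in Section \ref{S7}.

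\section{The periodic solution: existence and uniform estimates}\label{S2}

In this section we assume (H1) and (H2). We use the interior estimates and the Harnack inequality for parabolic equations \cite{Lieb}. For periodic functions the latter has no time lag. If $h\ge0$ is $T$-periodic and solves $\partial_th-\Delta h-\beta\cdot\nabla h-\kappa h=f$ in $\R\times B_2$, then
\begin{equation}\label{harn}
\sup_{\R\times B_1}h\le C\Big(\inf_{\R\times B_1}h+\|f\|_\infty\Big),
\end{equation}
where $C$ depends only on $d$, $T$ and bounds for $\beta$ and $\kappa$.

\subsection{Existence and pointwise bounds}

\begin{lemma}\label{exist}
Problem \eqref{eig} has a solution $(\lambda_\e,p)$ with $\int p\,dx$ bounded, unique up to a constant factor in $p$. It satisfies
\begin{gather}
-C\e^2\le\lambda_\e+a_*\le\e h_*+o(\e),\label{lam}\\
p(t,x)\le Cp(s,y)\ \text{ if }|x-y|\le\e,\qquad |(\e\nabla)^\alpha p|\le C_\alpha\,p,\label{der}\\
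p(t,x)\le C\|p\|_\infty e^{-c(|x|-R_0)/\e}.\label{tail}
\end{gather}
Here $|\alpha|\le2$, and $\alpha$ is arbitrary under (H3). Problem \eqref{model} has a unique positive solution. It satisfies $\ov\rho_\e=-\lambda_\e$ and
\begin{equation}\label{np}
n_\e(t,x)=\frac{p(t,x)}{\int_0^\infty e^{\lambda_\e s}\int p(t-s,y)\,dy\,ds}.
\end{equation}
\end{lemma}

\begin{proof}
For $R>R_0$, let $(\lambda_R,p_R)$ be the principal Dirichlet eigenpair in $B_R$ \cite{Hess}, and let $q_R=e^{-A}p_R$. Evaluating \eqref{eqq} at a maximum point of $q_R$ gives $\lambda_R+a_*\ge-C\e^2$.

For the upper bound we argue as in \cite{HSV}. Let $\zeta\in C_c^\infty(B_R)$ with $\|\zeta\|_2=1$. We multiply the equation of $w=\log p_R$ by $\zeta^2$, integrate and average:
\[
\lambda_R+a_*=\ov{\int\e^2\big(2\zeta\nabla\zeta\cdot\nabla w-\zeta^2|\nabla w|^2\big)}+\int V\zeta^2\le\int\e^2|\nabla\zeta|^2+V\zeta^2.
\]
Take $\zeta=\e^{-d/4}F((x-x_0)/\sqrt\e)$ with $x_0\in M_*$ and $F\in C_c^\infty$. The right side is $\e\int(|\nabla F|^2+|G(x_0)y|^2F^2)\,dy+o(\e)$. The infimum of this integral over $\|F\|_2=1$ is $\Tr G(x_0)$. So $\lambda_R$ satisfies \eqref{lam}.

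For $|x|\ge R_0$, the zero order coefficient in \eqref{eqq} is therefore at least $\delta$, and $e^{-c(|x|-R_0)/\e}$ is a supersolution if $c^2<\delta$. By the maximum principle,
\[
q_R\le\Big(\max_{|x|\le R_0}q_R\Big)e^{-c(|x|-R_0)/\e}.
\]
We normalize by $p_R(0,0)=1$ and let $R\to\infty$, using \eqref{harn} and interior estimates. This gives a solution satisfying \eqref{lam} and \eqref{tail}. In the variable $x/\e$, equation \eqref{eig} has uniformly bounded coefficients. Hence \eqref{der} follows from \eqref{harn} and interior estimates for the equation and its $x$-derivatives.

Let $(\lambda',p')$ be another solution with bounded integral. By \eqref{harn}, $p'$ is bounded and tends to $0$ at infinity. The above construction, applied to $a(-t,x)$, gives a positive and exponentially decaying periodic eigenfunction of the adjoint problem. Pairing it with $p$ and with $p'$ shows that $\lambda'=\lambda_\e$. Let $k$ be the least constant with $kp\ge p'$ on $\R\times\ov B_{R_0}$. The maximum principle for \eqref{eqq} extends this inequality to $|x|\ge R_0$, and the strong maximum principle then gives $kp=p'$.

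Finally, if $n_\e$ solves \eqref{model}, then $n_\e\exp\int_0^t(\rho_\e-\ov\rho_\e)$ solves \eqref{eig} with eigenvalue $-\ov\rho_\e$. Thus $\ov\rho_\e=-\lambda_\e$ and $n_\e=p/y(t)$. For such a function, \eqref{model} is equivalent to $y'=\lambda_\e y+\int p\,dx$. Since $\lambda_\e<0$, the only periodic solution is the denominator in \eqref{np}.
\end{proof}

\subsection{Dependence on time}

From now on $q=e^{-A}p$ and $\psi_\e=\ov q$, with the normalization $\int\psi_\e=1$. The bounds \eqref{der} and \eqref{tail} hold for $q$ and $\psi_\e$, and they imply
\begin{equation}\label{psib}
\psi_\e(x)\le C\e^{-d}\min\big(1,e^{-c(|x|-R_0)/\e}\big).
\end{equation}

\begin{lemma}\label{flat}
We have $q(t,x)=(1+O(\e))\psi_\e(x)$ in $\R\times\R^d$.
\end{lemma}

\begin{proof}
By \eqref{eqq}, \eqref{lam} and \eqref{der}, $\partial_tq-\e^2\Delta q+Vq=O(\e)q$. Averaging gives
\begin{equation}\label{eqpsi}
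-\e^2\Delta\psi_\e+V\psi_\e=O(\e)\psi_\e .
\end{equation}
The function $g=q/\psi_\e-1$ is bounded, has mean zero in time at every $x$, and solves
\[
\partial_tg-\e^2\Delta g-2\e^2\nabla\log\psi_\e\cdot\nabla g=O(\e).
\]
In the variable $x/\e$ the drift is bounded. Let $m=\sup|g|$. The functions $m\mp g$ are nonnegative and have mean $m$, so \eqref{harn} gives $m\le C(m\mp g(t,x)+\e)$ at every point. Hence $m\le(1-1/C)m+\e$, that is $m\le C\e$.
\end{proof}

\section{General landscapes: asymptotic behavior}\label{S3}

In this section we prove Theorem \ref{T1}. Its first formula follows from \eqref{np}, Lemma \ref{flat} and $\lambda_\e=-a_*+O(\e)$. By \eqref{psib} the measures $\psi_\e$ are tight. So $\psi_\e\rightharpoonup\mu$ along a subsequence, and then $n_\e(t)\rightharpoonup\cN[\mu](t)$ uniformly in $t$. It remains to identify $u$, the support of $\mu$ and the first correction to $\lambda_\e$.

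\subsection{The Hamilton--Jacobi limit}

Let $U_\e=\e\log\psi_\e$, so that $u_\e=U_\e+O(\e|\log\e|)$. The functions $U_\e$ are uniformly Lipschitz by \eqref{der}. By \eqref{psib} and $\int\psi_\e=1$, a subsequence converges locally uniformly to a function $u$ with $\max u=0$ and $u\le-c(|x|-R_0)$. Equation \eqref{eqpsi} reads
\[
-\e\Delta U_\e-|\nabla U_\e|^2+V=O(\e),
\]
so $u$ is a viscosity solution of $-|\nabla u|^2+V=0$.

Since $|\nabla u|\le\sqrt V$ almost everywhere, $u(x)\ge u(y)-d_V(x,y)$ for all $x,y$. For the converse, let $x\notin M$. In the bounded open set $\{V>\eta\}\cap B_R$, the representation formula for the eikonal equation \cite[Chapter 5]{Lions} states that $u(x)$ is the supremum of $u(y)-\int\sqrt{V(\xi)}|\xi'|$ over paths $\xi$ from $x$ to a boundary point $y$. For $R$ large, the points of $\partial B_R$ do not contribute. Letting $\eta\to0$ gives \eqref{rep}.

In particular $u\le-d_V(\cdot,M)<0$ outside $M$. The measure $\mu$ gives no mass to $\{u<0\}$, where $\psi_\e$ is locally exponentially small. Since the bound on $u$ holds for every limit, \eqref{psib} shows that, for each neighborhood $W$ of $M$,
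\begin{equation}\label{small}
\psi_\e(x)\le e^{-c(1+|x|)/\e}\quad\text{for }x\notin W,\qquad c=c(W)>0.
\end{equation}

\subsection{Selection of the flattest maxima}

Let $h\ge h_*$ be a bounded continuous function on $\R^d$ equal to $\Tr G$ on $M$. The next lemma is the harmonic approximation of \cite{S83}, in a form that allows degenerate maxima.

\begin{lemma}\label{harm}
For every $\eta>0$ and $\e$ small, $\int\e^2|\nabla f|^2+Vf^2\ge\e\int(h-\eta)f^2$ for all $f\in H^1(\R^d)$.
\end{lemma}

\begin{proof}
Let $x_0\in M$, $G_0=G(x_0)$ and $\theta\in(0,1)$. Write $x-x_0=(y,z)$, with $y$ in the range of $G_0$ and $z$ in its kernel. On a small box $Q=\{|y|\le s,\,|z|\le s\}$ we have $D_y^2V\ge2\theta^2G_0^2$. If $y(z)$ minimizes $V(\cdot,z)$ on $\{|y|\le s\}$, then convexity and $V\ge0$ give $V\ge\theta^2|G_0(y-y(z))|^2$ in $Q$. For $f$ supported in $Q$, the harmonic oscillator inequality at fixed $z$ yields
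\[
\int\e^2|\nabla f|^2+Vf^2\ge\e\theta\Tr G_0\int f^2\ge\e\int(h-\eta/2)f^2,
\]
if $\theta$ is close to $1$ and $s$ is small. Finitely many such boxes cover a neighborhood of $M$, outside of which $V\ge c$. We conclude with a fixed partition of unity $\sum\chi_j^2=1$, since $\sum_j|\nabla(\chi_jf)|^2=|\nabla f|^2+f^2\sum_j|\nabla\chi_j|^2$.
\end{proof}

Let $\theta\in C_c^\infty(\R^d)$ and $f=e^\theta q$. Multiplying \eqref{eqq} by $e^{2\theta}q$, integrating and averaging, we obtain the Agmon type identity
\begin{equation}\label{agmon}
\ov{\int\e^2|\nabla f|^2+Vf^2}=\ov{\int\big(\lambda_\e+a_*+\e^2|\nabla\theta-\nabla A|^2\big)f^2}.
\end{equation}
With $\theta=0$, Lemma \ref{harm} and \eqref{lam} give $\lambda_\e=-a_*+\e h_*+o(\e)$.

Now let $x_0\in M\setminus M_*$ and $\eta=(h(x_0)-h_*)/5$. Choose $\vartheta\ge0$ in $C_c^\infty(\{h>h_*+4\eta\})$ with $\vartheta(x_0)>0$ and $|\nabla\vartheta|^2\le\eta/2$. With $\theta=\vartheta/\sqrt\e$, identity \eqref{agmon} and Lemma \ref{harm} give
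\[
\ov{\int(h-h_*-3\eta)f^2}\le0 .
\]
The weight is at least $\eta$ on the support of $\vartheta$, and at least $-3\eta$ elsewhere, where $f=q$. Hence $\ov{\int f^2}\le4\,\ov{\int q^2}\le C\e^{-d}$. The mass of $\psi_\e$ near $x_0$ is thus $O(e^{-c/\sqrt\e})$, and $\mu$ is supported in $M_*$. This completes the proof of Theorem \ref{T1}. \qed

\section{Smooth landscapes: reduction to a stationary problem}\label{S4}

In this section we assume (H1)--(H3) and prove Theorem \ref{T2}. We drop the index $\e$ from $H$, $E$, $\varphi$ and $\gamma$, and we take $\|\varphi\|_2=1$. The ground state $\varphi$ is the eigenfunction \eqref{eig} for the growth rate $\ov a+\e^2\Gamma$. The proofs of \eqref{der}, \eqref{tail} and \eqref{small} apply to it without change. Note also that $\gamma\le C$, by the min-max principle with two fixed test functions.

\subsection{A stationary equation}

\begin{proposition}\label{normal}
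There are a vector field $b(x)$, bounded with all its derivatives, and a positive function $\Psi=(1+O(\e))\psi_\e$ with $|\e\nabla\Psi|\le C\Psi$, such that
\begin{equation}\label{eqPsi}
H\Psi+\e^4\,b\cdot\nabla\Psi=\big(\lambda_\e+O(\e^4)\big)\Psi\qquad\text{in }\R^d.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cD_k$ be the set of finite sums $\e^k\sum_\alpha c_\alpha(t,x,\e)(\e\nabla)^\alpha$ whose coefficients are periodic, and are continuous and uniformly bounded together with all their $x$-derivatives. By the Leibniz rule,
\[
\cD_j\cD_k\subset\cD_{j+k},\qquad[\cD_j,\cD_k]\subset\cD_{j+k+1}.
\]
By \eqref{der}, $Rq=O(\e^k)q$ for every $R\in\cD_k$. We have $H\in\cD_0$, $K\in\cD_1$ and $J\in\cD_2$.

For an operator with mean zero, let $\partial_t^{-1}$ denote its primitive with mean zero. Since $H$ does not depend on $t$, we may define $S_k\in\cD_k$ by
\[
S_1=\partial_t^{-1}K,\qquad S_2=\partial_t^{-1}\big(J+[S_1,H]\big),\qquad S_3=\partial_t^{-1}\Big([S_2,H]-\tfrac12[S_1,K]+\tfrac12\ov{[S_1,K]}\Big).
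\]
Let $S=S_1+S_2+S_3$. We compute modulo $\cD_4$, where $S$ is nilpotent and $e^{\pm S}$ are finite sums. The commutator $[S,J]$ and the iterated commutators $[S,[S,X]]$, $X\in\cD_0$, lie in $\cD_4$. Therefore
\begin{align*}
e^{-S}(\partial_t+H-K-J)e^S&\equiv\partial_t+H+\dot S-K-J-[S,H]+[S,K]-\tfrac12[S,\dot S]\\
&\equiv\partial_t+H+\dot S_3-[S_2,H]+\tfrac12[S_1,K]\\
&=\partial_t+H+\tfrac12\ov{[S_1,K]}.
\end{align*}
With $A_1=\partial_t^{-1}A$ we have $S_1=\e^2(2\nabla A_1\cdot\nabla+\Delta A_1)$. Hence
\[
\tfrac12\ov{[S_1,K]}\equiv\e^4\,b\cdot\nabla,\qquad b=2\,\ov{\big(D^2A\,\nabla A_1-D^2A_1\nabla A\big)}.
\]
For $P=\sum_{j=0}^3(-S)^j/j!$ we have thus shown that
\[
(\partial_t+H+\e^4b\cdot\nabla)P-P(\partial_t+H-K-J)\in\cD_4 .
\]
Applying this operator to $q$ gives $(\partial_t+H+\e^4b\cdot\nabla-\lambda_\e)Pq=O(\e^4)q$. Since $Pq=(1+O(\e))q$, the function $\Psi=\ov{Pq}$ has the required properties.
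\end{proof}

In the rest of the section we rescale $\Psi$ so that $\|\Psi\|_2=1$. Since $\cN$ is homogeneous of degree zero, $n_\e=(1+O(\e))\cN[\Psi]$.

\subsection{The eigenvalue and the localization}

\emph{Proof of Theorem \ref{T2} (i).} Multiplying \eqref{eqPsi} by $\Psi$ and integrating the drift term by parts gives
\begin{equation}\label{ray}
E\le\langle H\Psi,\Psi\rangle=\lambda_\e+O(\e^4).
\end{equation}
Next we multiply \eqref{eqPsi} by $\varphi^2/\Psi$. With $X=\varphi\nabla\log\Psi-\nabla\varphi$ we find
\[
\lambda_\e+O(\e^4)=E-\e^2\int|X|^2+\e^4\int\varphi\,b\cdot X-\frac{\e^4}2\int\varphi^2\operatorname{div}b\le E+C\e^6+C\e^4 .\qquad\qed
\]

\noindent\emph{Proof of Theorem \ref{T2} (iii).} The set $M\cap O$ is compact. Let $\zeta\in C_c^\infty(O)$ be equal to $1$ near it. Multiplying \eqref{eqPsi} by $\zeta^2\Psi$ and using (i), we obtain
\begin{equation}\label{ims}
(E_\e(O)-E)\int\zeta^2\Psi^2\le\langle(H-E)\zeta\Psi,\zeta\Psi\rangle\le C\e^4\int\zeta^2\Psi^2+C\int_{\operatorname{supp}\nabla\zeta}\Psi^2 .
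\end{equation}
By \eqref{small}, the last integral and $\int_O|1-\zeta|\Psi$ are exponentially small. The result follows with $C_0=C+1$. \qed

\subsection{The eigenfunction}

\emph{Proof of Theorem \ref{T2} (ii).} Let $\eta=\e^4/\gamma$. We may assume $\eta|\log\e|\le1$, since otherwise \eqref{L1} is trivial and $\gamma<\e^3$. The drift in \eqref{eqPsi} is only $O(\e^3)\Psi$ pointwise. To avoid losing a power of $\e$, we use convexity with respect to its strength.

\medskip\noindent\textbf{Step 1 (a log-convex family).} For $z\in\R$ put
\[
L_z=-\e^2\big(\nabla-\tfrac z2\e^2b\big)^2-\ov a-\e^2\Gamma-E,\qquad f_z(s)=e^{-sL_z}\Psi .
\]
Expanding the square,
\[
L_z=H-E+z\e^4\big(b\cdot\nabla+\tfrac12\operatorname{div}b\big)-\tfrac14z^2\e^6|b|^2 .
\]
By \eqref{eqPsi} and (i), $L_1\Psi=O(\e^4)\Psi$. The comparison principle then gives
\begin{equation}\label{f1}
|\log f_1(s)-\log\Psi|\le C\e^4s .
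\end{equation}
The function $w=\log f_z$ solves
\[
\partial_sw=\e^2\operatorname{div}\big(\nabla w-\tfrac z2\e^2b\big)+\e^2\big|\nabla w-\tfrac z2\e^2b\big|^2+\ov a+\e^2\Gamma+E,
\]
whose right side is convex in the pair $(w,z)$. So $f_z^\theta f_{z'}^{1-\theta}$ is a supersolution for the parameter $\theta z+(1-\theta)z'$, for $\theta\in[0,1]$. By comparison, $z\mapsto\log f_z(s,x)$ is convex. With $Z=\e^{-2}$, this implies
\begin{equation}\label{cvx}
|\log f_1-\log f_0|\le\e^2\log\frac{\max(f_Z,f_{-Z})}{f_0}.
\end{equation}

\noindent\textbf{Step 2 (bounds on $f_{\pm Z}$ and $f_0$).} The operator $b\cdot\nabla+\frac12\operatorname{div}b$ is antisymmetric, so $\|f_{\pm Z}(s)\|_2\le e^{C\e^2s}$. For $|z|\le Z$, the coefficients of $L_z$ are uniformly bounded in the variable $x/\e$. Hence $e^{-L_z}$ maps $L^2$ to $L^\infty$ with norm at most $C\e^{-d/2}$. For $s\ge1$ we deduce
\[
f_{\pm Z}(s)\le C\e^{-d/2}e^{C\e^2s},\qquad|f_0(s)-\langle\Psi,\varphi\rangle\varphi|\le C\e^{-d/2}e^{-\gamma(s-1)} .
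\]
By \eqref{ray} and (i), $\gamma(1-\langle\Psi,\varphi\rangle^2)\le C\e^4$. Thus $\langle\Psi,\varphi\rangle=1+O(\eta)$.

Fix $x$, set $\ell(x)=|\log\e|+|\log\varphi(x)|$, and take $s=1+(d+1)\ell(x)/\gamma$. Then $f_0(s,x)=(1+O(\e+\eta))\varphi(x)$. From \eqref{f1} and \eqref{cvx} we obtain
\begin{equation}\label{key}
\Big|\log\frac{\Psi(x)}{\varphi(x)}\Big|\le C\big(\e+(\eta+\e^2)\ell(x)\big).
\end{equation}

\noindent\textbf{Step 3 (conclusion).} Where $\varphi\ge\e^{d+3}$, we have $\ell\le C|\log\e|$, and \eqref{key} gives $|\Psi-\varphi|\le C(\e+\eta|\log\e|)\varphi$. Elsewhere, since $\eta+\e^2\to0$, it gives $\Psi\le C(\varphi/\e)^{1/2}\le C\e^{1+d/2}$. Both functions have exponentially small integrals outside $B_{R_0+1}$, and $\|\varphi\|_1\ge1/\|\varphi\|_\infty\ge c\e^{d/2}$. Therefore
\[
\|\Psi-\varphi\|_1\le C(\e+\eta|\log\e|)\|\varphi\|_1,
\]
which proves \eqref{L1}. Finally, \eqref{der} and \eqref{tail} give $\ell(x)\le C(1+|x|)/\e$. If $\gamma\ge\e^3$, the denominators of $\cN[\Psi]$ and $\cN[\varphi]$ have ratio $1+O(\e+\eta|\log\e|)$, and \eqref{ptw} follows from \eqref{key}. \qed

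\section{Nondegenerate peaks: expansions to all orders}\label{S5}

In this section we assume (H1)--(H4) and prove Theorem \ref{T3}. The formal construction follows the stationary WKB method \cite{HS,DS}. Its justification uses the maximum principle in place of the spectral theorem.

\subsection{Construction of the correctors}

Fix a peak $x_i$ and a regular set $\Omega$. The function $w=\log p$ solves
\[
\partial_tw-\e^2\Delta w-\e^2|\nabla w|^2-a=\lambda_\e .
\]
Inserting $w=u^i/\e+\sum_{k\ge0}\e^kv_k$ and $\lambda_\e=\sum_{k\ge0}\e^k\lambda_{i,k}$ leads to $\lambda_{i,0}=-a_*$, $v_0=A+\ov v_0$ and
\begin{equation}\label{rec}
\partial_tv_{k+1}=2\nabla u^i\cdot\nabla v_k+F_k+\lambda_{i,k+1}\qquad(k\ge0),
\end{equation}
where
\[
F_0=\Delta u^i,\qquad F_k=\Delta v_{k-1}+\sum_{j+l=k-1}\nabla v_j\cdot\nabla v_l\quad(k\ge1).
\]
Suppose that $v_0,\dots,v_{k-1}$ and $v_k-\ov v_k$ are known. For $v_{k+1}$ to be periodic, the right side of \eqref{rec} must have mean zero. With the normalization $\ov v_k(x_i)=0$, this forces
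\[
\lambda_{i,k+1}=-\ov F_k(x_i),\qquad\ov v_k(x)=\int_0^\infty\big(\ov F_k+\lambda_{i,k+1}\big)(X(s,x))\,ds,
\]
where $X$ is the flow of $2\nabla u^i$. This flow converges to $x_i$ exponentially fast, locally uniformly and with all its $x$-derivatives, so $\ov v_k$ is smooth in $\Omega$. Equation \eqref{rec} then determines $v_{k+1}-\ov v_{k+1}$. The cases $k=0,1$ give \eqref{coef}, with $e_i=-(\Delta\ov v_0+|\nabla\ov v_0|^2)(x_i)$.

Set $w^N=u^i/\e+\sum_{k=0}^N\e^kv_k$ and $\Lambda_i^N=\sum_{k=0}^N\e^k\lambda_{i,k}$. Then
\begin{equation}\label{res}
\partial_tw^N-\e^2\Delta w^N-\e^2|\nabla w^N|^2-a=\Lambda_i^N+R,\qquad|R|+|\nabla R|=O(\e^{N+1}),
\end{equation}
locally uniformly in $\Omega$. We fix $s>0$ such that $\ov B(x_i,2s)\subset\Omega$ and $D^2u^i$ is negative definite on this ball.

\subsection{An upper bound for the eigenvalue}

\begin{lemma}\label{upper}
For every $i$ and $N$, we have $\lambda_\e\le\Lambda_i^N+C\e^{N+1}$.
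\end{lemma}

\begin{proof}
Let $\sigma=(|x-x_i|/s-1)_+$ and $\zeta=1-\sigma^{N+3}$. The quotient $p/(\zeta e^{w^N})$ attains its minimum over $\R\times B(x_i,2s)$ at an interior point. There, by \eqref{res},
\[
\lambda_\e\le\Lambda_i^N+R-\big(\e^2\Delta\zeta+2\e^2\nabla w^N\cdot\nabla\zeta\big)/\zeta .
\]
Since $\nabla w^N\cdot(x-x_i)\le-c/\e$ where $\sigma>0$, the bracket is at least $c\e\sigma^{N+2}-C\e^2\sigma^{N+1}$. This can be negative only if $\sigma\le C\e$. In that case it is $O(\e^{N+3})$ and $\zeta\ge1/2$.
\end{proof}

\subsection{Stability of the expansion}

\begin{lemma}\label{stab}
Suppose that, along a sequence $\e\to0$, $u_\e$ converges to a function $u$ such that $u-u^i$ is constant in the regular set $\Omega$. Then along this sequence, for every $N$, there are constants $C_\e$ such that
\[
\lambda_\e=\Lambda_i^N+O(\e^{N+1}),\qquad\log p=C_\e+w^N+O(\e^{N+1}),
\]
uniformly in $t$ and locally uniformly in $\Omega$.
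\end{lemma}

\begin{proof}
\textbf{Step 1 (convergence of the gradients).} Let $w=\log p$, and let $\theta=\partial_{\xi\xi}w$ for a unit vector $\xi$. For fixed $\e$, both $\theta$ and $\nabla w$ are bounded by \eqref{der}, and
\[
\partial_t\theta-\e^2\Delta\theta-2\e^2\nabla w\cdot\nabla\theta=2\e^2|\nabla\partial_\xi w|^2+\partial_{\xi\xi}a\ge2\e^2\theta^2-C .
\]
Evaluating at a minimum point of $\theta+\eta\sqrt{1+|x|^2}$ and letting $\eta\to0$ gives $\theta\ge-C/\e$. So the functions $\e w(t,\cdot)$ are uniformly semiconvex. They converge to $u$, which is smooth in $\Omega$. Hence $\e\nabla w\to\nabla u^i$, uniformly in $t$ and locally uniformly in $\Omega$.

\medskip\noindent\textbf{Step 2 (a Lyapunov function).} Multiply $\nabla u^i$ by a smooth positive function so that its flow is complete in $\Omega$. Each trajectory starting in $\Omega\setminus B(x_i,s)$ meets $\partial B(x_i,s)$ once, transversally, after a time $\tau(x)\ge0$. The function $\tau$ is smooth and $\nabla u^i\cdot\nabla\tau<0$. Let $\chi=e^{-1/\tau}$ where $\tau>0$, and $\chi=0$ on $\ov B(x_i,s)$.

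The set $D=B(x_i,s)\cup\{\tau\le L\}$ is the image of $\ov B(x_i,s)$ by the flow at time $-L$, so it is compact. For $L$ large, its interior contains $\ov B(x_i,2s)$ and any given compact subset of $\Omega$. On $\partial D$, $\chi$ takes its maximum value $\chi_L$. By Step 1, the drift $\beta=2\e^2\nabla w=2\e\nabla u^i+o(\e)$ satisfies
\begin{equation}\label{lyap}
-\beta\cdot\nabla\chi\ge c_1\e|\nabla\chi|\ \text{ in }D.
\end{equation}
Moreover $|\nabla\chi|\ge c$ in $D\setminus B(x_i,2s)$.

\medskip\noindent\textbf{Step 3 (the gradient estimate).} The difference $g=w-w^N$ solves
\begin{equation}\label{eqg}
\partial_tg-\e^2\Delta g-2\e^2\nabla w^N\cdot\nabla g-\e^2|\nabla g|^2=\lambda_\e-\Lambda_i^N-R .
\end{equation}
Let $y=|\nabla g|^2$ and $\cL=\partial_t-\e^2\Delta-\beta\cdot\nabla$. Differentiating \eqref{eqg} removes the unknown constant and gives
\[
\cL y\le4\e^2\nabla g\cdot D^2w^N\nabla g-2\nabla R\cdot\nabla g\le\e\kappa(x)y+C\e^{2N+1}\qquad\text{in }\R\times D.
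\]
Here $\kappa=-c_2<0$ in $B(x_i,2s)$, and $\kappa$ is a positive constant in the rest of $D$. We use two barriers, $h_1=e^{k\chi}$ and $h_2=e^{\nu(\chi-\chi_L)/\e}$. By \eqref{lyap},
\begin{align*}
\cL h_1&\ge\big(c_1k\e|\nabla\chi|-C_k\e^2\big)h_1,\\
\cL h_2&\ge\big(\nu|\nabla\chi|(c_1-\nu|\nabla\chi|)-\e\nu\Delta\chi\big)h_2 .
\end{align*}
We fix $k$ large and $\nu>0$ small. For small $\e$ we then have, in $D$,
\[
(\cL-\e\kappa)h_1\ge c_2\e/2,\qquad(\cL-\e\kappa)h_2\ge0 .
\]
Since $h_1$ is a positive strict supersolution, $\cL-\e\kappa$ satisfies the maximum principle for periodic functions in $D$. On $\partial D$ we have $y\le\e^{-2}=\e^{-2}h_2$ by Step 1. Consequently
\[
y\le C\e^{2N}h_1+\e^{-2}h_2\qquad\text{in }\R\times D.
\]
As $h_2$ is exponentially small inside $D$, we get $\nabla g=O(\e^N)$ locally uniformly in $\Omega$.

\medskip\noindent\textbf{Step 4 (conclusion).} Let $\zeta\in C_c^\infty(\Omega)$ with $\int\zeta=1$. Testing \eqref{eqg} with $\zeta$ gives
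\[
\frac d{dt}\int g\zeta=\lambda_\e-\Lambda_i^N+O(\e^{N+1}).
\]
By periodicity, $\lambda_\e-\Lambda_i^N=O(\e^{N+1})$, and $\int g\zeta$ is constant up to $O(\e^{N+1})$. Since $\Omega$ is connected, $g=C_\e+O(\e^N)$. We apply this with $N+1$ in place of $N$.
\end{proof}

\subsection{The proof of Theorem \ref{T3}}

Consider a subsequence as in Theorem \ref{T1}. We call $i$ \emph{active} if $u(x_i)>u(x_j)-d_V(x_i,x_j)$ for all $j\ne i$. Since $d_V(x_i,x_j)>0$, every $i$ with $u(x_i)=0$ is active. So $\mu$ is carried by the active peaks.

If $i$ is not active, then $u(x_i)=u(x_j)-d_V(x_i,x_j)$ for some $j$ with $u(x_j)>u(x_i)$. By the triangle inequality, the term $j$ dominates the term $i$ in \eqref{rep}. Iterating, we may restrict \eqref{rep} to the active peaks.

If $i$ is active, \eqref{rep} shows that $u=u(x_i)+u^i$ in a small ball around $x_i$. Lemmas \ref{stab} and \ref{upper} then give, for all $j$ and $N$,
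\[
\Lambda_i^N+O(\e^{N+1})=\lambda_\e\le\Lambda_j^N+O(\e^{N+1}),
\]
so that $i\in I$. Every sequence has such a subsequence, and $\Lambda^N_i$ is the same for all $i\in I$. This proves (i).

If $I=\{m\}$, the only possible limits are $\mu=\delta_{x_m}$ and $u=u^m$. Lemma \ref{stab} then applies to the whole family, in any regular set. Outside a small ball around $x_m$, the mass of $p$ is exponentially small. Laplace's method therefore gives, uniformly in $t$,
\[
\int p(t,x)\,dx=e^{C_\e}(2\pi\e)^{d/2}\Big(\sum_{k=0}^N\e^km_k(t)+O(\e^{N+1})\Big),\qquad m_0(t)=\frac{e^{A(t,x_m)}}{\sqrt{\det G(x_m)}}.
\]
We insert this and the expansion of $\lambda_\e$ in \eqref{np}. The constant $C_\e$ cancels, and we obtain \eqref{expu}, with
\[
c_0(t)=\log\big(\varrho(t)\sqrt{\det G(x_m)}\big)-A(t,x_m).\qquad\qed
\]

\section{Approximation of the moments}\label{S6}

We now turn the formal computation of \cite[Section 5]{FM18} into a theorem, in any dimension. Let $\mathbf m_\e(t)$ and $\Sigma_\e(t)$ be the mean and the covariance matrix of $n_\e/\rho_\e$.

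\begin{corollary}\label{mom}
Assume (H1)--(H4) and $I=\{m\}$, and let $G=G(x_m)$. The size $\rho_\e(t)$ and all the moments of $n_\e/\rho_\e$ have asymptotic expansions in powers of $\e$, uniformly in $t$. In particular,
\begin{align*}
\ov\rho_\e&=a_*-\e\Tr G+\e^2\big(\Gamma(x_m)-e_m\big)+O(\e^3),\\
\mathbf m_\e(t)&=x_m+\e G^{-1}\Big(\nabla A(t,\cdot)+\tfrac12G^{-1}\nabla\Delta u+\tfrac12\nabla\Tr(G^{-1}D^2u)\Big)(x_m)+O(\e^2),\\
\Sigma_\e(t)&=\e G^{-1}+O(\e^2).
\end{align*}
\end{corollary}

\begin{proof}
By \eqref{psib} and the convergence of $u_\e$, the complement of a small ball around $x_m$ contributes exponentially small terms. In the ball we use \eqref{expu} with $N$ large and put $x=x_m+\sqrt\e\,y$. The density of $y$ is proportional to
\[
e^{-y\cdot Gy/2}\Big(1+\sqrt\e\,\big(\nabla v_0(t,x_m)\cdot y+\tfrac16D^3u(x_m)[y,y,y]\big)+\cdots\Big).
\]
The coefficient of $\e^{j/2}$ has the parity of $j$, so only integer powers of $\e$ appear in the moments of $x$. The formulas follow from Gaussian integration and from $\nabla\ov v_0(x_m)=\frac12G^{-1}\nabla\Delta u(x_m)$. This last identity is obtained by differentiating $2\nabla u\cdot\nabla\ov v_0+\Delta u+\lambda_{m,1}=0$ at $x_m$.
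\end{proof}

\section{Some examples}\label{S7}

\subsection{Selection by the fluctuations}

Suppose that $\ov a$ has two nondegenerate peaks and the same shape near both. Then $\lambda_{1,1}=\lambda_{2,1}$ and $e_1=e_2$. If $\Gamma(x_1)>\Gamma(x_2)$, Theorem \ref{T3} shows that the whole population concentrates at $x_1$. The selected peak is the one where the time integral of the selection gradient has the larger variance, and this cannot be read from $\ov a$.

The fluctuations can also shape the limit distribution. Assume (H1)--(H3), and let $M$ be the closure of a smooth bounded connected open set $D$. We have
\[
\e^{-2}(H_\e+a_*)=-\Delta-\Gamma+\e^{-2}V .
\]
Normalized functions with bounded energy for this operator are precompact in $L^2$, and their limits lie in $H_0^1(D)$. By the min-max principle, its first two eigenvalues converge to the first two Dirichlet eigenvalues $\nu_1<\nu_2$ of $-\Delta-\Gamma$ in $D$. Moreover $\varphi_\e$ converges to the first eigenfunction $\varphi_D$ in $L^2$, and in $L^1$ by \eqref{tail}. Thus $\gamma_\e\sim(\nu_2-\nu_1)\e^2$, and Theorem \ref{T2} gives
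\[
\ov\rho_\e=a_*-\nu_1\e^2+o(\e^2),\qquad\sup_t\|n_\e(t)-\cN[\varphi_D](t)\|_{L^1}\to0 .
\]

\subsection{Optimality of the order $\e^4$}\label{sharp}

Take $d=1$, $T=2\pi$ and two peaks $x_1,x_2$. Near $x_2$, with $y=x-x_2$, let
\[
a=a_*-y^2+2y\cos t,
\]
so that $\Gamma=2$ there. The equation in \eqref{eig} has the local periodic solution $\exp(-y^2/(2\e)+\xi(t)y+\omega(t))$, where $\xi'+2\e\xi=2\cos t$ and $\omega'=\e^2(\xi^2-\ov{\xi^2})$. Its eigenvalue is $-a_*+\e-\e^2\ov{\xi^2}$, with $\ov{\xi^2}=2/(1+4\e^2)$. The Taylor expansion of this solution in $\e$ solves \eqref{rec}. Hence
\[
\Lambda_2^4=-a_*+\e-2\e^2+8\e^4 .
\]
Near $x_1$, with $y=x-x_1$, let $a$ be independent of $t$, with $V=y^2+\beta_2y^4+\beta_3y^6+\beta_4y^8$. Then $(\lambda_{1,k})$ is the usual perturbation series of the oscillator. The coefficient $\beta_k$ does not affect $\lambda_{1,j}$ for $j<k$, and it enters $\lambda_{1,k}$ linearly with the factor $\pi^{-1/2}\int y^{2k}e^{-y^2}dy>0$. We can therefore choose the $\beta_k$ so that
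\[
\Lambda_1^4=-a_*+\e-2\e^2+4\e^4 .
\]
We extend $a$ so that (H1)--(H4) hold. By Theorem \ref{T3}, $\lambda_\e=\Lambda_1^4+O(\e^5)$ and $n_\e$ concentrates at $x_1$.

On the other hand, the two lowest eigenvalues of $H_\e$ agree, up to exponentially small errors, with the Dirichlet ground state energies in small intervals around the two wells \cite{HS,S83}. These are $\Lambda_1^4+O(\e^5)$ at $x_1$, and $-a_*+\e-2\e^2+O(\e^5)$ at $x_2$. Consequently
\[
\lambda_\e-E_\e\sim4\e^4,\qquad\gamma_\e\sim4\e^4 .
\]
The argument \eqref{ims}, applied to $\varphi_\e$, shows that $\varphi_\e$ concentrates at $x_2$. So $n_\e$ and $\cN[\varphi_\e]$ have mutually singular limits. This proves the two optimality claims made after Theorem \ref{T2}.

\subsection{A landscape with no limit}

The last example uses the sensitivity of a double well to tiny perturbations \cite{S85}. Alternating wells have also been used to prevent convergence in viscous Hamilton--Jacobi problems; see \cite{MNT} and the references therein. We include the construction to show that the hypothesis of Theorem \ref{T3} (ii) is needed.

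\begin{proposition}\label{noconv}
There is a growth rate $a(x)$ on $\R$ satisfying (H1)--(H4), with $a_*=1$ and $M=\{-1,1\}$, such that both $\delta_{-1}$ and $\delta_1$ are limit points of $n_\e$.
\end{proposition}

\begin{proof}
Fix $V_0$ such that $1-V_0$ satisfies (H1)--(H4) with $M=\{-1,1\}$, and $V_0=(x\mp1)^2$ near $\pm1$. Call a smooth $V$ admissible if $V-V_0$ has compact support in $\R\setminus\{-1,1\}$ and $V_0/2<V\le V_0$ on this set. For $a=1-V$, the solution $n_\e$ is proportional to the ground state $\varphi$ of $-\e^2\partial_x^2+V$. Let $\mathcal E$ be its energy, and let $\mathcal E_\pm$ be the Dirichlet energies on the half-lines $\{\pm x>0\}$.

Cut off near $\pm1$ the Gaussian and the exponentially localized Dirichlet ground states, and use them as test functions. This gives $\mathcal E_\pm=\e+O(e^{-c/\e})$, with $c>0$ depending on $V$. Also, since $u\le-d_V(\cdot,M)$ and $V\ge V_0/2$, we have $\varphi\le e^{-c_0/\e}$ on $[-\frac12,\frac12]$ for small $\e$, with $c_0$ independent of $V$.

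Choose $r<1$ with $2r^2<\min(c,c_0)$. Subtract from $V$ an arbitrarily small nonzero bump, nonnegative and supported in $\{0<|x-1|\le r\}$, so that the new potential is admissible. Then $\mathcal E_-$ is unchanged, while the same cut-off Gaussian gives $\mathcal E\le\e-2e^{-2r^2/\e}$ for small $\e$. Let $\zeta$ be supported in $\{x<0\}$ and equal to $1$ for $x\le-\frac12$. As in \eqref{ims},
\[
e^{-2r^2/\e}\int\zeta^2\varphi^2\le(\mathcal E_--\mathcal E)\int\zeta^2\varphi^2\le\e^2\int|\zeta'|^2\varphi^2\le Ce^{-2c_0/\e}.
\]
Hence $n_\e\rightharpoonup\delta_1$ for the new potential. A bump near $-1$ gives $\delta_{-1}$ in the same way.

We repeat this operation, alternating the two sides. At step $k$ we use a bump of $C^k$ norm at most $2^{-k}$. We then pick $\e_k<1/k$ such that more than a fraction $1-1/k$ of the mass of $n_{\e_k}$ lies within $1/k$ of $(-1)^k$. For fixed $\e$, the ground state depends continuously in $L^1$ on such perturbations. So we may take the later bumps small enough to preserve this property, also in the limit. The limit potential is smooth and lies between $V_0/2$ and $V_0$. It satisfies (H4), and $n_{\e_k}-\delta_{(-1)^k}\rightharpoonup0$.
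\end{proof}

\end{document}
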